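\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem*{tm*}{Theorem}
\newtheorem{clm}{Claim}
\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ult}{\mathrm{Ult}}
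\newcommand{\es}{\mathbb{E}}
\newcommand{\core}{\mathfrak{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rSigma}{\mathrm{r}\Sigma}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\spc}{\mathrm{spc}}
\newcommand{\ph}{\mathfrak{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\down}{\downarrow}

\title{The initial segment condition for short and long extenders, from normal iterability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We work in Schlutzenberg's hierarchy of mice for $\kappa^+$-supercompactness. We show that a natural fragment of the active extender of a mouse obeys the Mitchell-Steel initial segment condition exactly when it is an element of the mouse. The extender may be short or long, no soundness is assumed, and iterability is needed only for normal trees. The full condition follows for Dodd-absent-sound short mice and for $1$-sound long mice. We also show that in a mouse modelling $\ZFC$, every normal measure and every supercompactness measure is on the extender sequence.
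\end{abstract}

\tableofcontents

\section{Introduction}

An initial segment condition (ISC) says that the fragments of an extender on the sequence of a mouse were themselves added at earlier stages. For short extenders the standard form is that of Mitchell and Steel \cite{fsit}, as corrected by Schindler, Steel and Zeman \cite{ssz}: a natural fragment is on the sequence, or is one ultrapower away from it, or has the exceptional type Z, and then factors through a normal measure on the sequence of an ultrapower. We call this the MS-ISC.

Fine structure with long extenders is due to Woodin and to Neeman and Steel \cite{ns}. In the Neeman-Steel hierarchy the MS-ISC can fail even for the derived normal measure. Schlutzenberg \cite{S} built a hierarchy for $\kappa^+$-supercompactness in which it can be recovered. He proved \cite[Theorem 3.24]{S} that the MS-ISC holds for every premouse which is active short, Dodd-absent-sound, $1$-sound and $(0,\om_1,\om_1+1)^*$-iterable.

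That theorem is restricted in three ways. It concerns only short extenders, it has two soundness hypotheses, and it uses iterability for stacks of trees. For short extender mice with Mitchell-Steel indexing, fine structure can be developed from normal iterability \cite{fsfni}, but it is remarked in \cite[\S2]{fullnorm} that this had not been done at the present level.

We remove all three restrictions. Premice are those of \cite{S}, and \emph{iterable} refers only to normal trees of length $\om_1+1$. A premouse $M$ is \emph{$\lambda$-active} if $F^M$ is short, or is long with a largest generator $\nu^-$. For short $F=F^M$ the fragment $F_\nu$ is $F\rest\nu$. For long $F$ it is the fragment generated by $\nu$ together with the point $F\rest\nu^-$, which is a constant of the premouse language. The MS-ISC is stated for these fragments in Definition \ref{dfn:ISC}. (The segments $F\rest\xi$ of a long $F$ with $\xi\geq\lambda(F)$ are already governed by the premouse axioms, so long extenders with no largest generator raise no further question.)

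\begin{tm*}[\ref{tm:local}]
Let $M$ be an iterable $\lambda$-active premouse and let $\nu$ be natural for $M$. Then $M$ satisfies the MS-ISC at $\nu$ iff $F^M_\nu\in M$.
\end{tm*}

Call a $\lambda$-active premouse \emph{$*$-sound} if it is short and Dodd-absent-sound, or long and $1$-sound.

\begin{tm*}[\ref{tm:sound}]
Every iterable $*$-sound $\lambda$-active premouse satisfies the MS-ISC.
\end{tm*}

In the short case, $1$-soundness alone would not suffice; see Remark \ref{rem:example}.

Behind these results is a maximality property of the extender sequence, which applies to extenders that are not known in advance to be fragments of anything. Coherence is defined in \ref{dfn:cohere}.

\begin{tm*}[\ref{tm:max}]
Let $M$ be an iterable premouse modelling $\ZFC$. Let $H\in M$ be a $*$-sound $\lambda$-active premouse such that $F^H$ is total and countably complete in $M$. Suppose $H$ coheres with $M$ at $\eta=\rho_1^H$. Then $H\pins M$ if $M|\eta$ is passive, and $H\pins\Ult(M,F^{M|\eta})$ otherwise.
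\end{tm*}

The consequence of the MS-ISC emphasized in \cite{S} is that normal measures derived from extenders on the sequence are on the sequence. This is in fact true of all normal measures, and of all supercompactness measures.

\begin{tm*}[\ref{tm:measures}]
Let $M$ be an iterable premouse modelling $\ZFC$. In $M$, let $\kappa\leq\theta$ be uncountable cardinals and let $W$ be a normal fine $\kappa$-complete ultrafilter on $\pow_\kappa(\theta)$. Then $\theta\leq\kappa^{+M}$, and $W$ has the same ultrapower map as some total extender in $\es^M$.
\end{tm*}

By contrast, an iterable Woodin model in which $\kappa$ is $\kappa^{++}$-supercompact has a normal measure on $\kappa$ which is not on its sequence; see \cite[Proposition 2.1.7]{ua}.

For short extender mice, maximality theorems of this kind are due to Steel and Schlutzenberg \cite{mim}, \cite{extmax}. From those papers we take the plan of reflecting to a pointwise definable mouse and comparing it with a phalanx built on its ultrapower. Lemma \ref{lem:lead} is an abstract form of the comparison argument of Woodin and Neeman-Steel, as presented in \cite[Theorem 3.1]{S}, and our phalanxes are those of \cite{S}. The main new step is Lemma \ref{lem:core}, which handles at once the ways in which long extenders can move generators. We use the basic theory in \cite[\S2]{S} and the comparison theorem, but not the solidity and condensation theorems of \cite{S}, nor any Dodd-Jensen property. We do not prove Dodd solidity for long extenders, and unlike its counterpart in \cite{extmax}, Theorem \ref{tm:max} assumes soundness of $H$.

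\subsection{Notation}

We follow \cite{S}. A premouse is \emph{iterable} if it is $(0^-,\om_1+1)$-iterable when active short, and $(0,\om_1+1)$-iterable otherwise. By copying, iterability passes to cardinal initial segments, to their elementary substructures, and to $\rSigma_1$-hulls of active long premice. We write $\Th_1$ for $\Th_{\rSigma_1}$. If $\eta$ is the largest cardinal of $N$, then $\eta^{+N}=\OR^N$. We count $M|\nu$ as passive when $\nu$ is a successor ordinal.

For active $H$, let $\delta^H$ be the height of $\dom(F^H)$, and let $\eta^H=\max(\rho_1^H,\delta^H)$. For short $H$ we have $\eta^H=\max(\rho_\D^H,\delta^H)$ by \cite[Lemma 2.21]{S}.

Let $i:P\to R$ have critical point $\kappa$. Its \emph{short part} is $E_i=i\rest(P|\kappa^{+P})$, which we identify with the derived short extender. For $Z\sub i(\kappa^{+P})$, let $i[Z]$ be the function $Y\mapsto i(Y)\cap[Z]^{<\om}$. Here $Y\in P$ ranges over subsets of $[\kappa]^{<\om}$ if $Z\sub i(\kappa)$, and over subsets of $[\kappa^{+P}]^{<\om}$ otherwise. Thus $F\rest Z=i_F[Z]$.

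\section{Fragments and iteration maps}

\subsection{Fragments}

In this subsection $M$ is $\lambda$-active, $F=F^M$, $\kappa=\crit(F)$, $\lambda=\lambda(F)$, $\delta=\delta^M$, and $j:M\to U=\Ult_0(M,F)$ is the ultrapower map. So $M^\pv=j(M|\kappa^{+M})$ models $\ZF^-$, and $M|\lambda$ models $\ZFC$. A point is \emph{generated} by $Z\sub\OR^M$ if it has the form $j(f)(s)$ with $f\in M$ and $s\in[Z]^{<\om}$.

\begin{dfn}
If $F$ is short, let $t^M=\emptyset$. If $F$ is long, let $t^M=\{\iota\}$, where $\iota$ is the position of $F_\down=F\rest\nu^-$ in the order of construction of $M$. For $\alpha\in[\delta,\lambda]$ let
\[ F_\alpha=F\rest(\alpha\cup t^M),\qquad U_\alpha=\Ult_0(M,F_\alpha), \]
with ultrapower map $j_\alpha$ and factor map $\pi_\alpha:U_\alpha\to U$. Let $X_\alpha=M\cap\rg(\pi_\alpha)$; so $X_\lambda=M$. Let $M_\alpha$ be the structure whose passive part is $j_\alpha(M|\kappa^{+M})$ and whose active extender is derived from $j_\alpha$.

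A \emph{$t$-generator} is a $\gamma\in[\delta,\lambda)$ with $\gamma\notin X_\gamma$. An ordinal $\nu$ is \emph{natural} if $\nu=\delta$ or $\nu$ is the strict supremum of a nonempty set of $t$-generators. We say $F_\nu$ is \emph{type Z} if $\nu=\mu+1$, where $\mu$ is a $t$-generator and a limit of $t$-generators, and $\mu^{+U_\mu}=\mu^{+U_\nu}$.
\end{dfn}

\begin{dfn}\label{dfn:ISC}
Let $\nu$ be natural. Then $M$ satisfies the \emph{MS-ISC at $\nu$} iff $F_\nu\in M$ and:
\begin{enumerate}[label=--]
\item if $F_\nu$ is not type Z and $M|\nu$ is passive, then $M_\nu\pins M$;
\item if $F_\nu$ is not type Z and $M|\nu$ is active, then $M_\nu\pins\Ult(M|\nu,F^{M|\nu})$;
\item if $F_\nu$ is type Z and $\nu=\mu+1$, then the normal measure derived from the factor map $U_\mu\to U_\nu$ is on the sequence of $U_\mu$.
\end{enumerate}
And $M$ satisfies the \emph{MS-ISC} iff it does so at every natural $\nu$ with $X_\nu\neq M$.
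\end{dfn}

For short $F$ this is \cite[Definition 3.23]{S}. Part \ref{item:down} of the next lemma explains the choice of $t^M$ for long $F$.

\begin{lem}\label{lem:frag}
Let $\alpha\in[\delta,\lambda)$.
\begin{enumerate}
\item\label{item:hull} Let $\delta\cup t^M\sub Z$, and let $X$ be the set of elements of $M$ generated by $Z$. If $F_J^M\in X$ then $X=\Hull_1^M(Z)$. If $F_J^M\in X_\alpha$, then $F_\alpha\in M$ iff $\Th_1^M(\alpha)\in M$.
\item\label{item:missing} No restriction of $F$ which generates $F$ belongs to $M$.
\item\label{item:down} If $F$ is long and $F\rest(\alpha\cup\{\nu^-\})$ is equivalent to the active extender of a premouse, then $\alpha\cup\{\nu^-\}$ generates $F_\down$.
\item\label{item:whole} There is a whole \textup{(}if $F$ is long, $\{\nu^-\}$-whole\textup{)} fragment $G$ of $F$ with $\lambda(G)=\alpha$ iff $X_\alpha\cap\lambda=\alpha$. We then call $\alpha$ a \emph{whole length}. In that case $\alpha$ is a limit cardinal of $M$, $M_\alpha\pins M$, and there is no $t$-generator strictly between $\alpha$ and $\OR^{M_\alpha}$.
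\item\label{item:pm} $M_\alpha$ satisfies the premouse axioms, except possibly the Jensen ISC \textup{(}or its $\{\nu^-\}$-version\textup{)}.
\item\label{item:cc} If $F_\alpha\in M$, then $F_\alpha$ is countably complete in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:hull}: For $\xi<\delta$, let $F^\xi$ be the restriction of $F\rest\lambda$ (if short) or $F\rest(\nu^-+1)$ (if long) to sets in $M|\xi$. These pieces lie cofinally in $M$ and give the amenable coding of $F$. So an $\rSigma_1$ statement says that a $\Sigma_1$ statement about some $F^\xi$ holds in $M^\pv$. Also, the relation $x=j(f)(s)$, for $x\in M$ and $f\in M|\delta$, is $\rSigma_1$. Since $X$ is elementary in $M^\pv$ and contains the constants, we need only see that $F^\xi\in X$. Let $\vec Y\in M$ list the sets measured by $F^\xi$ in length $\spc(F)$. If $F$ is short, $F^\xi$ is definable from $j(\vec Y)$ and $\kappa$. If $F$ is long, it is definable from $j(\vec Y)$, $E_j$ and $\nu^-$, and the last two are definable from $F_\down$. For the last sentence, $F_\alpha$ can be read off the theory, and from $F_\alpha$ the model $M^\pv$ can compute $M_\alpha$.

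Part \ref{item:missing}: Otherwise $M^\pv$ would contain $\Ult(M|\delta,F)$, which has height at least $\OR^M$. This argument applies to every active premouse.

Part \ref{item:down}: Let $N$ be that premouse. The factor map fixes $M|\delta$ pointwise and sends the largest generator of $F^N$ to $\nu^-$. So it sends $F^N_\down$ to $F_\down$.

Part \ref{item:whole}: The equivalence, and $M_\alpha\pins M$, follow from the Jensen ISC and part \ref{item:down}. We have $\alpha=j_\alpha(\kappa)=\crit(\pi_\alpha)$, so $\alpha$ is a limit of $M$-cardinals. If $Y\in\pow(\alpha)\cap U_\alpha$ then $Y=\pi_\alpha(Y)\cap\alpha\in X_{\alpha+1}$. So $\OR^{M_\alpha}\sub X_{\alpha+1}$.

Part \ref{item:pm}: The map $\pi_\alpha:M_\alpha^\pv\to M^\pv$ is elementary and fixes $M|\delta$. In the long case it preserves $F_\down$, and the long ISC is a first-order property of that parameter.

Part \ref{item:cc}: Let $\langle s_n,Y_n\rangle_{n<\om}\in M$ with $s_n\in j(Y_n)$. Let $e:\beta\to\bigcup_ns_n$ be the increasing enumeration and let $\bar s_n=e^{-1}``s_n$. Since $e\in U$, there is in $U$ an increasing map on $\beta$ which sends each $\bar s_n$ into $j(Y_n)$. By elementarity, there is one in $M$ which sends each $\bar s_n$ into $Y_n$.
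\end{proof}

\subsection{Coherence and reflection}

By \emph{internal condensation} we mean clause 3 of the definition of premouse \cite[Definition 2.8]{S}. We need two familiar consequences of it.

\begin{dfn}\label{dfn:cohere}
Let $M^{(\eta)}=M$ if $M|\eta$ is passive, and let $M^{(\eta)}=\Ult_0(M,F^{M|\eta})$ if $M|\eta$ is active with a total extender. A premouse $Q$ \emph{coheres with $M$ at $\eta$} iff $\eta$ is a $Q$-cardinal, $Q|\eta=M||\eta$, all $Q$-cardinals below $\eta$ are $M$-cardinals, and
\[ Q||\eta^{+Q}=M^{(\eta)}||\eta^{+Q}. \]
(If $M|\eta$ is active, the first three clauses make its extender total.)
\end{dfn}

\begin{lem}\label{lem:cohere}
Let $M$ be $\lambda$-active, let $\delta^M\leq\eta\leq\alpha<\lambda(F^M)$, and suppose $\eta$ is a cardinal of $U_\alpha$. Then $U_\alpha$ coheres with $M$ at $\eta$.
\end{lem}
\begin{proof}
As $\eta\leq\crit(\pi_\alpha)$, only the displayed clause needs proof. The passive $N\pins U_\alpha$ of height $>\eta$ with $\rho_1^N=\eta$ are cofinal in $\eta^{+U_\alpha}$. For such $N$, the map $\pi_\alpha\rest N$ is the uncollapse of $\Hull_1^{\pi_\alpha(N)}(\eta\cup\pi_\alpha(p_1^N))$, so it belongs to $M$. Apply internal condensation, noting that $N|\eta$ is passive.
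\end{proof}

\begin{lem}\label{lem:reflect}
Let $M$ be a premouse modelling $\ZFC$ and let $\theta$ be an uncountable $M$-cardinal. Then $M|\theta\preccurlyeq_1M$.
\end{lem}
\begin{proof}
Work in $M$. Let $x\in M|\theta$ and let $\varphi$ be $\Sigma_1$. Suppose the first segment satisfying $\varphi(x)$ has cardinality $\rho\geq\theta$. Fix a passive $N\pins M$ satisfying $\varphi(x)$ with $\rho_1^N=\rho$, and let $p=p_1^N$. Choose $\alpha<\rho$ such that $x\in N|\alpha$, the solidity witnesses of $N$ are in $\Hull_1^N(\alpha\cup p)$, and $\Th_1^N(\beta\cup p)\in N|\alpha$ for all $\beta<\alpha$. If $\rho$ is a limit cardinal, take $\alpha$ to be a cardinal. If $\rho=\vartheta^+$, take $\alpha>\vartheta$ of cofinality $\om$. Then $N|\alpha$ is passive; in the second case this is because $\alpha$ would otherwise have cofinality $\delta^{N|\alpha}$, a successor cardinal $\leq\vartheta$. Now $\cHull_1^N(\alpha\cup p)$ is $1$-sound with projectum $\alpha$, so it is a segment of $N$ by internal condensation. It satisfies $\varphi(x)$ and has cardinality $<\rho$, a contradiction.
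\end{proof}

\subsection{Iteration trees}

The trees in our comparisons are $0$-maximal, and their roots are passive or active long. So a branch which drops in any way drops in model. The rule for predecessors \cite[Definition 2.38]{S} says that $E$ is applied at the least $\beta$ such that $\spc(E)$ is below the largest cardinal of $M^\Tt_\beta|\lh(E^\Tt_\beta)$.

A \emph{level} of $\Tt$ is a proper segment of a model of $\Tt$, or a model of $\Tt$ whose branch drops. For short $N$, let $(z^N,\zeta^N)$ be the pair $(s^N,\sigma^N)$ of \cite[Definition 2.5]{S}, which locates the least missing fragment of $F^N$. The \emph{core} of $N$ is then $\core_\D(N)$, and the \emph{hull} of $Z$ is the set generated by $Z$. For long $N$ we use instead $(z_1^N,\zeta_1^N)$, which locates the least missing $\rSigma_1$ theory, together with $\core_1(N)$ and $\Hull_1^N(Z)$. Here is what we need from \cite[\S2]{S}.

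\begin{fact}\label{fact}
Let $N$ be a level of $\Tt$.
\begin{enumerate}
\item\label{item:reals} Every real which is $\rSigma_1$-definable over $N$ from parameters belongs to a root of $\Tt$.
\item\label{item:cores} Suppose $N$ is $\lambda$-active. Then its core is a level of $\Tt$, and the core map is the identity or an iteration map along a branch of $\Tt$. Moreover, either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\zeta^N$ is $0$ or an $N$-cardinal, and the range of the core map is the hull of $\zeta^N\cup z^N$; or
\item $N|\zeta^N$ is active with a short extender $E$, and the range of the core map is the hull of $\rg(E)\cup z^N$.
\end{enumerate}
\item\label{item:large} If $N$ is a $*$-sound $\lambda$-active model of $\Tt$, then $\eta^N\geq\lh(E)$ for every $E$ used along its branch.
\end{enumerate}
\end{fact}

Part \ref{item:reals} follows from the closeness lemma \cite[2.40(2)]{S}, by pulling the definition back through the drops. Part \ref{item:cores} is \cite[Lemma 2.41]{S} with the preservation lemmas \cite[2.17, 2.21--2.23, 2.30--2.35]{S}. Alternative (a) is the solid case, and (b) is the stretched-solid case \cite[2.18, 2.26]{S}. In part \ref{item:large}, by \cite[2.41]{S}, the final degree $d$ is positive, or $d=0$ and $N$ is short. If $d>0$ then $\lh(E)\leq\rho_d^N$. If $d=0$, each extender from the last drop on is applied to a model $K$ with $\dom(E)\leq\eta^K$, and we use \cite[2.22(3), 2.24]{S}.

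\subsection{The first extender along a branch}

\begin{dfn}\label{dfn:lead}
Let $i:P\to R$ be $\Sigma_1$-elementary on passive parts, with critical point $\kappa$. Let $N$ be an active premouse, $A=F^N$, $\crit(A)=\kappa$ and $\lambda=\lambda(A)$. We say that $N$ \emph{leads $i$ via $k$} iff:
\begin{enumerate}[label=(\alph*)]
\item $\OR^N$ is an $R$-cardinal, $N^\pv=R|\OR^N$, $N|\kappa^{+N}=P|\kappa^{+P}$, and $N,P$ have the same subsets of $\spc(A)$;
\item $k:N||\lambda^{+N}\to R|i(\kappa^{+P})$ is elementary, $k\rest\lambda=\id$, and
\[ k(i_A(f)(s))=i(f)(k(s)) \]
for all $f:[\spc(A)]^n\to P|\kappa^{+P}$ in $P$ and all $s\in[i_A(\spc(A))]^n$;
\item if $A$ is long with no largest generator, then $k\in R$.
\end{enumerate}
\end{dfn}

For short $A$, (b) amounts to $A\rest\lambda=i[\lambda]$, with $k$ the factor map. By (a) and \ref{lem:frag}(\ref{item:missing}), $R$ contains no restriction of $A$ which generates $A$.

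\begin{lem}\label{lem:lead}
Suppose $N$ leads $i:P\to R$ via $k$, with notation as above.
\begin{enumerate}
\item\label{item:longiff} $A$ is long iff $E_i\in R$.
\item\label{item:xi} Suppose $A$ is long, and let $\xi>i(\kappa)$ be least such that $i[\xi]\notin R$. If $A$ has a largest generator $\nu^-$, then $\xi=k(\nu^-)+1$ and $k(A_\down)=i[k(\nu^-)]$. Otherwise $\xi=\sup k``\lambda^{+N}$.
\item\label{item:unique} $N$ and $k$ are determined by $i$ and $R$.
\end{enumerate}
\end{lem}
\begin{proof}
If $A$ is short, then $E_i$ computes $A$, so $E_i\notin R$. Suppose $A$ is long. By the long ISC, its short part and all $A\rest\beta$ with $\lambda<\beta<\nu(A)$ belong to $N||\lambda^{+N}$. As $k$ fixes $\dom(A)$ pointwise, it sends them to $E_i$ and to $i[k(\beta)]$. If $\nu^-$ exists, then $i[k(\nu^-)+1]$ computes $A\rest(\lambda\cup\{\nu^-\})$. If not, then $i[\sup k``\lambda^{+N}]$ and $k$ compute $A\rest\lambda^{+N}$. This gives parts \ref{item:longiff} and \ref{item:xi}.

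Suppose $N'$ also leads $i$, via $k'$. Let $A'=F^{N'}$, and say $\lambda\leq\lambda'=\lambda(A')$. By parts \ref{item:longiff} and \ref{item:xi}, $A$ and $A'$ are both short, or both long with largest generators having the same image in $R$, or both long with no largest generator. In the first two cases $A$ is a whole, respectively $\{\nu^-\}$-whole, fragment of $A'$. If $\lambda<\lambda'$, the Jensen ISC puts $A$ into $N'\sub R$. So $\lambda=\lambda'$ and $N=N'$. Then $k,k'$ agree on a generating set, so $k=k'$.

In the last case, the $R$-cofinality of $\xi$ is both $\lambda^{+R}$ and $(\lambda')^{+R}$, so $\lambda=\lambda'$. In $R$, the maps $k,k'$ are continuous at points of cofinality $\om$ and are cofinal in $\xi$. So $k(\alpha)=k'(\alpha)$ for unboundedly many $\alpha<\lambda^{+R}$. For such $\alpha$ they agree on the least surjection $\lambda\to\alpha$, and hence on all ordinals below $\alpha$. So $k=k'$, and therefore $A=A'$.
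\end{proof}

\begin{lem}\label{lem:first}
Let $i:P\to R$ be an iteration map at degree $0$ or $0^-$, whose first extender is $A=F^N$. Write $i=i'\circ i_A$. Then $N$ leads $i$ via the restriction of $i'$. If $A$ is long with critical point $\kappa$, then $E_i$ is on the sequence of $R$, with index $\sup i``\kappa^{+P}$.
\end{lem}
\begin{proof}
Clauses (a) and (b) follow from the agreement between models of a tree and from $\crit(i')\geq\lambda(A)$. If $A$ is long, then $i'$ sends its short part, which is on the sequence, to $E_i$. For clause (c), suppose $A$ has no largest generator. If $i'$ fixes $\lambda(A)$, then $k=\id$. Otherwise the next extender on the branch has critical point $\lambda(A)$, and is long by the rule for predecessors. So $k=E_{i'}\in R$.
\end{proof}

\subsection{Recognizing a core}

\begin{lem}\label{lem:core}
Let $H$ be a $*$-sound $\lambda$-active premouse, with $\rho_1^H\geq\delta^H$ if $H$ is long, and let $\eta=\eta^H$. Suppose $F^H$ is a $P$-extender, and let $j:P\to Q=\Ult_0(P,F^H)$ be the ultrapower map. Let $\Tt$ have last model $R$, and let $c:Q\to R$ be $\Sigma_1$-elementary. Assume:
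\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pow(\eta)\cap R\sub H$;
\item\label{item:c} either $c\rest\eta=\id$, or $\eta=\crit(c)^{+H}$ and $E_c$ is on the sequence of $R$;
\item a level $N$ of $\Tt$ leads $c\circ j$ via $k$.
\end{enumerate}
Then $H$ is the core of $N$, and the core map is $k^{-1}\circ c\rest H$.
\end{lem}
\begin{proof}
Let $i=c\circ j$, $G=F^H$, $\kappa=\crit(G)$, $t=t^H$, $A=F^N$ and $\lambda=\lambda(A)$. Let $(p,\rho)$ be $(p_\D^H,\rho_\D^H)$ if $H$ is short, and $(p_1^H,\rho_1^H)$ if $H$ is long. So $\rho=\eta$, or $H$ is short and $\rho=0$. Note that $c$ fixes $\dom(G)$ pointwise, unless $\rho=0$ and $\crit(c)=\kappa$.

Let $q$ be any finite set such that $\rho\cup q$ generates $G$. Then $G\rest(\rho\cup q)$ is coded by a subset of $\eta$ which is not in $H$, and hence not in $R$. As $c\rest\eta\in R$,
\begin{equation}\label{eq:out}
i[Z]\notin R\text{ whenever }c``(\rho\cup q)\sub Z\in R.
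\end{equation}
On the other hand,
\begin{equation}\label{eq:in}
i[c(Z)]\in R\text{ whenever }Z,\ G\rest Z\in H.
\end{equation}
Indeed, $i[c(Z)]$ is $c(G\rest Z)\circ E_c$ if $\crit(c)=\kappa$, and is $c(G\rest Z)$ otherwise.

\setcounter{clm}{0}
\begin{clm}
$N$ is $\lambda$-active, $N$ is short iff $H$ is, and $k(t^N)=c(t)$.
\end{clm}
\begin{proof}
If $H$ is short, then $E_i\notin R$ by (\ref{eq:out}). Suppose $H$ is long with largest generator $\nu^-$. Then $E_i=c(E_j)$ and $i[c(\nu^-)]=c(G_\down)$ are in $R$, while $i[c(\nu^-)+1]\notin R$ by (\ref{eq:out}). Now apply Lemma \ref{lem:lead}.
\end{proof}

\begin{clm}
$c``H\sub\rg(k)$.
\end{clm}
\begin{proof}
If $G\rest(\alpha\cup t)\in H$ then $c(\alpha)<\lambda$, for otherwise (\ref{eq:in}) gives $A\rest(\lambda\cup t^N)\in R$. This applies to all $\alpha\in[\delta^H,\rho)$, to $\max(p)$ by solidity, and to $\lambda(F_J^H)$, whenever these exist. So $c$ maps $\rho\cup p\cup\{F_J^H\}$ into $R|\lambda$. Together with $t$, this set generates $H$, by soundness and \ref{lem:frag}(\ref{item:hull}). The claim follows from clause (b) of Definition \ref{dfn:lead}.
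\end{proof}

So $e=k^{-1}\circ c\rest H$ is an elementary map $H^\pv\to N^\pv$, with $e(i_G(f)(s))=i_A(f)(e(s))$. It agrees with $c$ on $\rho\cup p$.

\begin{clm}
If $H$ is long, then $e$ is $\rSigma_1$-elementary.
\end{clm}
\begin{proof}
We have $e(G_\down)=A_\down$. So $e(G^\xi)=A^\xi$ for all $\xi<\delta^H$, as in the proof of \ref{lem:frag}(\ref{item:hull}), and only the constant $\dot F_J$ remains. By elementarity, $e$ sends whole lengths of $G$ to whole lengths of $A$. Conversely, let $\beta$ be a whole length of $A$, and let $\alpha$ be least with $e(\alpha)\geq\beta$. Since $i[\beta\cup c(t)]$ is equivalent to $A_\beta\in N$, line (\ref{eq:out}) gives $\alpha<\lambda(G)$. Any ordinal below $\lambda(G)$ generated by $\alpha\cup t$ is sent by $e$ below $\beta$. So $\alpha$ is a whole length of $G$. Thus the whole lengths of $G$ map cofinally into those of $A$, and $e(F_J^H)=F_J^N$.
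\end{proof}

We now have
\[ (z^N,\zeta^N)=(e(p),\sup e``\rho). \]
For $\geq$, consider the sets $\alpha\cup(p\setminus(\alpha+1))$ with $\alpha\in p$, and the sets $\alpha\cup p$ with $\alpha<\rho$. If $H$ is short, the restrictions of $G$ to these sets are in $H$, and (\ref{eq:in}) puts the corresponding restrictions of $A$ into $R|\lambda\sub N$. If $H$ is long, the $\rSigma_1$ theories of these sets are in $H$, and their $e$-images compute the corresponding theories of $N$, as usual for solidity witnesses. The inequality $\leq$ follows from (\ref{eq:out}) if $H$ is short. If $H$ is long, it holds because $\Th_1^N(\sup e``\eta\cup e(p))$ and $c\rest\eta$ compute $\Th_1^H(\eta\cup p)$, which is not in $R$.

Suppose $\rho=0$ or $c\rest\eta=\id$. Then $\zeta^N=\rho$ is $0$ or an $R$-cardinal, so alternative (a) of \ref{fact}(\ref{item:cores}) holds. Otherwise $N|\zeta^N$ is active with $E_c$, so alternative (b) holds with $E=E_c$. In both cases the range of the core map is the hull of $e``(\rho\cup p)$, which is $\rg(e)$.
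\end{proof}

\begin{lem}\label{lem:trace}
Let $\Tt$ be a tree on $S$, let $H$ be a $*$-sound $\lambda$-active level of $\Tt$, and let $\eta=\eta^H$. Suppose all extenders used in $\Tt$ have length $>\eta$, except that if $S|\eta$ is active, then $F^{S|\eta}$ is total and is the first extender of $\Tt$. Then $H\pins S^{(\eta)}$.
\end{lem}
\begin{proof}
Every dropping branch uses an extender of length $>\eta$. So by \ref{fact}(\ref{item:large}), $H$ is a proper segment of some $M^\Tt_\beta$, where it has cardinality $\eta$. The lengths of extenders used before $\beta$ are cardinals of $M^\Tt_\beta$. By the agreement between models, $H\pins S$ or $H\pins S^{(\eta)}$. Finally, $H|\eta$ is passive, so $H\pins S$ is possible only if $S^{(\eta)}=S$.
\end{proof}

\section{The initial segment condition from normal iterability}

\subsection{Comparison}

Call $S$ \emph{pointwise definable} if either $S$ is a passive model of $\ZF^-$ all of whose elements are definable without parameters, or $S$ is active long and $S=\Hull_1^S(\emptyset)$. For maps on such $S$ and its ultrapowers, \emph{elementary} means fully elementary in the first case and $\rSigma_1$-elementary in the second. Degree $0$ ultrapower maps are elementary, and there is at most one elementary map from $S$ to any premouse.

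Suppose $Q$ coheres with $S$ at $\eta$. A tree on the phalanx $\ph(S,Q,\eta)$ starts on $Q$ and uses extenders of length $>\eta$. It follows the usual rules, except for extenders $E$ with $\spc(E)<\eta$. If $S|\eta$ is passive, such an $E$ is applied to $S$, dropping if necessary. If $S|\eta$ is active with largest cardinal $\mu$, then $E$ is applied to $S$ when $\spc(E)<\mu$, and to $S^{(\eta)}$ when $\spc(E)=\mu$.

Our $Q$ will model $\ZF^-$ and be passive, or be active long with $\crit(F^Q)>\eta$. Then closeness holds for these trees, as in Claim 5 of the proof of \cite[Theorem 3.6]{S}. The one new case is that of a component measure which belongs to $Q$, for an extender with space $<\eta$. Such a measure lies in $Q|\eta^{+Q}$, and by coherence it is in the model to which the extender is applied. So \cite[Lemmas 2.40, 2.41]{S} and Fact \ref{fact} apply to these trees.

\begin{lem}\label{lem:compare}
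Let $S$ be iterable and pointwise definable, and let $j:S\to Q$ be an ultrapower map, with $Q$ countable. Let $\ph$ be $Q$ itself or a phalanx $\ph(S,Q,\eta)$ as above, and suppose $\ph$ is iterable. Let $(\Uu,\Tt)$ be the comparison of $(\ph,S)$ by least disagreement. Then the trees have a common last model $R$, neither main branch drops, $b^\Uu$ is above $Q$, and $i^\Tt=i^\Uu\circ j$.
\end{lem}
\begin{proof}
By the proof of \cite[Theorem 3.1]{S}, the comparison terminates with last models $R\ins R'$, in some order, where the branch to $R$ does not drop. So $S$ embeds elementarily into $R$. Let $x$ be the theory of $S$, or its $\rSigma_1$ theory if $S$ is active. Then $x\notin S$, and so $x$ is in no model of either tree.

Suppose the branch to $R'$ drops. If $S$ is passive, then $R\pins R'$, because $R$ is sound and passive. In either case $x$ is $\rSigma_1$ over $R'$ from parameters, contrary to \ref{fact}(\ref{item:reals}). So that branch does not drop. Now $R\pins R'$ would give $x\in R'$, so $R=R'$.

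No extender is used in both trees. If $b^\Uu$ were above $S$, we would have $i^\Uu=i^\Tt$, contradicting Lemmas \ref{lem:first} and \ref{lem:lead}(\ref{item:unique}). Suppose $S|\eta$ is active with $E$, and $b^\Uu$ is above $S^{(\eta)}$. Then $i^\Uu\circ i_E=i^\Tt$, and $S|\eta$ leads this map, as in Lemma \ref{lem:first}. By \ref{lem:lead}(\ref{item:unique}), $E$ is the first extender along $b^\Tt$, and the rest of $i^\Tt$ agrees with $i^\Uu$ on the generators of $E$. So it equals $i^\Uu$, and we have the same contradiction. Thus $b^\Uu$ is above $Q$, and $i^\Tt=i^\Uu\circ j$ by pointwise definability.
\end{proof}

Next we obtain the iterability of the phalanxes.

\begin{lem}\label{lem:it}
Let $M$ be an iterable premouse modelling $\ZFC$. In $M$, let $E$ be a total countably complete extender, generated by $\eta\cup q$ with $q$ finite, such that $\Ult(M,E)$ coheres with $M$ at $\eta$. Let $\chi$ be a sufficiently large double successor cardinal of $M$. Let $\pi:S\to M|\chi$ be elementary, with $\pi\in M$, $S$ countable in $M$, and $\pi(\bar E,\bar\eta)=(E,\eta)$. Then $\ph(S,\Ult(S,\bar E),\bar\eta)$ is iterable.
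\end{lem}
\begin{proof}
Let $j:M\to U=\Ult(M,E)$ and $Q=\Ult(S,\bar E)$. We may take $q\in\rg(\pi)$. The map $\pi\rest Q:Q\to j(M|\chi)$ is elementary, and its range is included in the Skolem hull in $j(M|\chi)$ of
\[ (\eta+1)\cup q\cup\rg(j\circ\pi). \]
As $j\circ\pi=j(\pi)\in U$, the transitive collapse $K$ of this hull belongs to $U|\eta^{+U}$. In $U$ there is an elementary map from $K$ to a passive proper segment of $U$, which is the identity on $\eta+1$. By Lemma \ref{lem:reflect} in $U$, there is such a map into some $W\pins U|\eta^{+U}$. By coherence, $W\pins(M|\chi)^{(\eta)}$. Composing, we get an elementary $\tau:Q\to W$ which agrees with $\pi$ on $(S||\bar\eta)\cup\{\bar\eta\}$.

Now copy trees on the phalanx to trees on $M|\chi$, using $\pi$ on $S$ and $S^{(\bar\eta)}$, and $\tau$ on $Q$. If $M|\eta$ is active, begin the copied tree with $F^{M|\eta}$. Non-dropping iterates of $Q$ are mapped into the images of $W$. An extender with space $<\bar\eta$ has its domain included in $S||\bar\eta$, where the maps agree, so the Shift Lemma \cite[2.46]{S} applies. Since $\tau(\bar\eta)=\eta$, the normal rules apply its copy to the image of the model prescribed by the phalanx, at the same degree. So the copied tree is $0$-maximal, and we can pull back a strategy for $M|\chi$.
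\end{proof}

\begin{lem}\label{lem:itlong}
Let $S$ be iterable, $\lambda$-active and long, and let $\mu$ be a whole length of $F^S$. Then $\ph(S,\Ult_0(S,F^S_{\mu+1}),\mu)$ is iterable.
\end{lem}
\begin{proof}
Using the factor map, it suffices to iterate $\ph(S,U,\mu)$, where $U=\Ult_0(S,F^S)$. We use the translation given for short extenders in Claim 2 of the proof of \cite[Theorem 3.6]{S}.

Let $S'$ be a non-dropping iterate of $S$ by extenders with critical points $\geq\mu$, and let $U'=\Ult_0(S,F^{S'})$. If $E$ is a total $S'$-extender with $\mu\leq\crit(E)<\lambda(F^{S'})$, then
\[ \Ult_0(U',E)=\Ult_0(S,F^{\Ult_0(S',E)}). \]
For $S'$ and $U'$ have the same functions from $\spc(E)$ into $S'$; the left side is generated over $S$ by the ordinals of $\Ult_0(S',E)$; and as $i_E$ fixes $\dom(F^S)$ pointwise, the derived extender is the union of the $i_E((F^{S'})^\xi)$. The same holds for direct limits.

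So we can follow a tree on $\ph(S,U,\mu)$ by a tree on $S$, in which each model of the form $U'$ is represented by $S'$. When an extender of length $>\OR^{S'}$ is taken from $U'$, we first use $F^{S'}$. It is applied to $S$ and produces $U'$ itself. A later extender which goes back to $U'$ in the given tree goes back to $S'$ if its critical point is $<\lambda(F^{S'})$, and to $U'$ otherwise. All other models are the same in the two trees. The new tree is $0$-maximal, and its cofinal branches give cofinal branches of the given tree.
\end{proof}

\subsection{Extenders and measures in mice}

We use the following reflection three times. Suppose $M\models\ZFC$ contains a counterexample to the assertion being proved, and let $x$ be the least one. Let $\chi$ be a double successor cardinal of $M$ so large that $x$ has the same definition in $M|\chi$. Let $S$ be the collapse of the set of definable elements of $M|\chi$, with uncollapse $\pi$. Then $S$ is iterable, pointwise definable and countable in $M$, and $\pi\in M$. We call this \emph{reflecting} the counterexample to $S$.

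\begin{tm}\label{tm:max}
Let $M$ be an iterable premouse modelling $\ZFC$. Let $H\in M$ be a $*$-sound $\lambda$-active premouse such that $F^H$ is total and countably complete in $M$. Suppose $H$ coheres with $M$ at $\eta=\rho_1^H$. Then $H\pins M^{(\eta)}$.
\end{tm}
\begin{proof}
Since $H\in M$ and $F^H$ is total, $\rho_1^H\geq\delta^H$, so $\eta=\eta^H$. Reflect a counterexample to $S$, and write $H,\eta$ for the collapsed objects. Let $j:S\to Q=\Ult(S,F^H)$. By Lemmas \ref{lem:it} and \ref{lem:compare}, the comparison of $\ph(S,Q,\eta)$ with $S$ gives $i^\Tt=i^\Uu\circ j$.

Let $F^N$ be the first extender along $b^\Tt$. As $S$ is passive, $N$ is a level of $\Tt$, and it leads $i^\Uu\circ j$. The first extender along $b^\Uu$, if there is one, has space $\geq\eta$. So either its critical point is $\geq\eta$, or it is long with space $\eta$. By Lemma \ref{lem:first}, $c=i^\Uu$ satisfies \ref{lem:core}\ref{item:c}. The extenders of $\Uu$ have length $>\eta$, so $\pow(\eta)\cap R\sub\pow(\eta)\cap Q\sub H$. By Lemma \ref{lem:core}, $H$ is the core of $N$, and so a level of $\Tt$. Since $Q|\eta=S||\eta$, Lemma \ref{lem:trace} gives $H\pins S^{(\eta)}$, a contradiction.
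\end{proof}

\begin{tm}\label{tm:measures}
Let $M$ be an iterable premouse modelling $\ZFC$. In $M$, let $\kappa\leq\theta$ be uncountable cardinals and let $W$ be a normal fine $\kappa$-complete ultrafilter on $\pow_\kappa(\theta)$. Then $\theta\leq\kappa^{+M}$, and $W$ has the same ultrapower map as some total extender in $\es^M$.
\end{tm}
\begin{proof}
Reflect a counterexample to $S$, keeping the names $W,\kappa,\theta$. Successors of $\kappa$ are computed in $S$. Let $j:S\to Q=\Ult(S,W)$. By countable completeness in $M$, $Q$ embeds elementarily into $M|\chi$, so it is iterable. Compare $Q$ with $S$. Writing $a=i^\Tt$ and $b=i^\Uu$, we have $a=b\circ j:S\to R$. Let $F^N$ be the first extender along $b^\Tt$. If $b\neq\id$, let $B=F^{N'}$ be the first one along $b^\Uu$. Then $N$ leads $a$ and $N\neq N'$, so
\begin{equation}\label{eq:notlead}
N'\text{ does not lead }a.
\end{equation}

The space of an extender is a limit cardinal or the successor of one, so it is never an image of $\kappa^{++}$. Hence $a$ is continuous at $\kappa^{++}$, and therefore so is $j$. If $\theta\geq\kappa^{++}$, then $j``\kappa^{++}\in Q$, which makes $j$ discontinuous there. So $\theta\leq\kappa^+$.

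If $\crit(b)<\kappa$, then $N'$ leads $a$, because $a$ and $b$ agree on $S|\kappa$. The same is true if $\crit(b)=\kappa$ and $B$ is short, because $b(Y)=a(Y)\cap b(\kappa)$ for $Y\sub\kappa$. So by (\ref{eq:notlead}), either $b$ is the identity on $\kappa+1$, or $B$ is long with critical point $\kappa$. In particular $\crit(a)=\kappa$. So $S,R,Q$ agree through their common successor of $\kappa$, and all extenders used have length $>\kappa^+$.

Suppose $\theta=\kappa$. Let $H$ be the premouse with passive part $j(S|\kappa^+)$ and active extender $E_j$. It is Dodd-absent-sound, with $\rho_\D^H=0$ and $p_\D^H=\{\kappa\}$. Lemmas \ref{lem:core} and \ref{lem:trace}, with $c=b$, give $H\pins S$, a contradiction.

Suppose $\theta=\kappa^+$. Then $E_j\in Q$, and $S,Q$ have the same subsets of $\kappa^+$. We claim that $b$ fixes $\kappa$. If not, then $B$ is long with critical point $\kappa$, and $N'$ leads $b$ via some $k$. Let $e=b(E_j)$. Then $e\in R$, and $e:R|b(\kappa^+)\to R|a(\kappa^+)$ is elementary, with critical point $b(\kappa)\geq\lambda(B)$. Let $f:[\kappa^+]^n\to S|\kappa^+$ be in $S$. In $Q$ we have $E_j(f(s))=j(f)(E_j(s))$ for all $s$. Applying $b$,
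\[ e(b(f)(s))=a(f)(e(s))\quad\text{for all }s\in[b(\kappa^+)]^n. \]
So $N'$ leads $a$ via $e\circ k$, contrary to (\ref{eq:notlead}).

Thus $b$ is the identity through $\kappa^{++}$, and $E_a=b(E_j)\in R$. So $F^N$ is long. It follows that $S,R,Q$ agree through $\kappa^{++}$, and that all extenders used have length $>\kappa^{++}$. Also $E_a$ is on the sequence of $R$, so $E_j$ is on the sequence of $Q$, with index $\nu^-=\sup j``\kappa^+$. This is the least generator of $j$ which is $\geq j(\kappa)$. It generates $j``\kappa^+$, and hence all of $Q$.

Therefore $j(S|\kappa^+)$, with the long extender derived from $j$, is a premouse $H$: the long ISC holds, and there are no $\{\nu^-\}$-whole proper fragments. We have $H=\Hull_1^H(\kappa^{++})$ and $H\in S$, so $H$ is $1$-sound with $\rho_1^H=\kappa^{++}$. Lemmas \ref{lem:core} and \ref{lem:trace} again give $H\pins S$.
\end{proof}

\subsection{Type Z extenders}

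\begin{lem}\label{lem:Z}
Let $S$ be iterable and pointwise definable, and let $\mu$ be a limit cardinal of $S$. Let $K\pins S$ be $\lambda$-active, with $\delta^K<\mu\leq\lambda(F^K)$ and $K=K_\mu$. If $S$ is active, assume that $\mu$ is a whole length of $F^S$ and $K=S_\mu$. Let $P=\Ult_0(S,F^K)$, let $D$ be a normal measure on $\mu$ over $P$, and let $Q=\Ult_0(P,D)$. Suppose $P|\mu^{+P}=Q|\mu^{+Q}$ and $\ph(S,Q,\mu)$ is iterable. Then $D$ is on the sequence of $P$.
\end{lem}
\begin{proof}
Let $j:S\to P$ and $\sigma:P\to Q$ be the ultrapower maps, and let $\gamma=\mu^{+P}$. So $Q|\gamma=S||\gamma$. Let $H$ be the premouse with passive part $\sigma(P|\gamma)$ and active extender $E_\sigma$. It is Dodd-absent-sound, with $\eta^H=\gamma$.

Apply Lemma \ref{lem:compare}. Put $b=i^\Uu$ and $c=b\circ\sigma$, so that $i^\Tt=c\circ j$. Then $b\rest\mu=\id$ and $\crit(c)=\mu$. The extenders of $\Uu$ have length $>\gamma$, so $\pow(\gamma)\cap R\sub H$. Thus $D\notin R$. As $D$ is derived from $c$ with seed $b(\mu)$, we get $E_c\notin R$.

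We claim that $E_c$ is the short part of an iteration map along a branch of $\Tt$, whose target is included in $R$. Let $F^N$ be the first extender along $b^\Tt$, so that $N$ leads $c\circ j$, via $k$ say.

If $\lambda(F^K)=\mu$, then $K$ also leads $c\circ j$, via $c\rest K$. So $N=K$ and $k=c\rest K$. The remainder of $b^\Tt$ is then as claimed.

If $\mu<\lambda(F^K)$, then $S$ is passive, so $N$ is a level of $\Tt$. Also $K$ is $*$-sound with $\rho_1^K=\mu$. By Lemma \ref{lem:core}, $K$ is the core of $N$, with core map $e=k^{-1}\circ c\rest K$. As $e(\mu)<\lambda(F^N)$, we have $E_e=E_c$. In particular $e\neq\id$, so $e$ is an iteration map by \ref{fact}(\ref{item:cores}). This proves the claim.

Let $F^{N'}$ be the first extender of that iteration map. It is short, because $E_c\notin R$. So $N'$ is a level of $\Tt$, and it leads $c=b\circ\sigma$. If $\crit(b)=\mu$, then the first extender along $b^\Uu$ is long, since otherwise its premouse would also lead $c$. Therefore Lemma \ref{lem:core} applies to $H$, $\sigma$ and $b$, and $H$ is the core of $N'$. By Lemma \ref{lem:trace}, $H\pins S^{(\gamma)}$.

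If $\lambda(F^K)=\mu$, then $S^{(\gamma)}=P$ and we are done. Otherwise $H\pins S$. Since $\gamma$ is a cardinal of $H$, while $K$ projects to $\mu$ and $H\neq K$, we get $H\pins K$. So again $H\pins P$.
\end{proof}

\subsection{The initial segment condition}

\begin{tm}\label{tm:local}
Let $M$ be an iterable $\lambda$-active premouse and let $\nu$ be natural for $M$. Then $M$ satisfies the MS-ISC at $\nu$ iff $F^M_\nu\in M$.
\end{tm}
\begin{proof}
We use the notation of \S2.1. Assume $F_\nu\in M$, so $\nu<\lambda$. We prove by induction on $\nu$ that the MS-ISC holds at $\nu$, and that if $F_\nu$ is type Z then $\nu-1$ is an $M$-cardinal. Let $H=M_\nu$, and let $\mu$ be the $M$-cardinality of $\nu$. Then $H\in M|\lambda$, and $H||\mu^{+H}=M||\mu^{+H}$ by Lemma \ref{lem:cohere}. Note that $\delta$ is not a $t$-generator.

Suppose for a moment that $\nu=\mu+1$. Then $\mu=\crit(\pi_\mu)$ is an $M$-cardinal, so it is a limit cardinal. It is a limit of $t$-generators, since otherwise $M_\mu$ would have $M$-cardinality $<\mu$. By induction, $M_\mu\pins M$. Call $\nu$ \emph{exceptional} if $\nu=\mu+1$ and $\mu^{+U_\mu}=\mu^{+U_\nu}$. In that case $F_\nu$ is type Z.

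\setcounter{clm}{0}
\begin{clm}
If $\nu$ is exceptional, then the MS-ISC holds at $\nu$.
\end{clm}
\begin{proof}
Let $K=M_\mu$, and let $D$ be the normal measure derived from the factor map $U_\mu\to U_\nu$. Then $U_\nu=\Ult_0(U_\mu,D)$. The following holds in $M|\lambda$:
\begin{quote}
$\mu$ is a limit cardinal; $K$ is a $\lambda$-active segment with $\delta^K<\mu\leq\lambda(F^K)$ and $K=K_\mu$; $D$ is a normal measure on $\mu$ over $K$; $K$ and $\Ult(K,D)$ have the same successor of $\mu$ and agree below it; and the composite extender $D\circ F^K$ is countably complete.
\end{quote}
It suffices to show that for every such triple $(\mu,K,D)$, the measure $D$ is on the sequence of $\Ult(M|\lambda,F^K)$. Reflect a counterexample to $S$. Lemma \ref{lem:it} applies with $E=D\circ F^K$ and $\eta=\mu$. Then Lemma \ref{lem:Z} gives a contradiction.
\end{proof}

From now on assume that $\nu$ is not exceptional.

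\begin{clm}\label{clm:coarse}
$F_\alpha\in H$ for all $\alpha\in[\delta,\nu)$. Hence $F_\nu$ is not type Z.
\end{clm}
\begin{proof}
For $\alpha<\mu$ we have $F_\alpha\in M|\mu$. If $\nu=\mu+1$, then $\mu^{+U_\mu}<\mu^{+H}$. As $M_\mu$ is the segment of $M$ which collapses $\mu^{+U_\mu}$, it belongs to $H$.

It remains to show that $F_\gamma\in H$ for each $t$-generator $\gamma\in(\mu,\nu)$. Let $\nu'\leq\gamma$ be natural with $X_{\nu'}=X_\gamma$. Then $\mu\leq\nu'$ and $\gamma=\crit(\pi_{\nu'})=\mu^{+U_{\nu'}}$. Let $K$ be the first segment of $M$ of height $\geq\gamma$ which projects to $\mu$. Since $\gamma<\crit(\pi_\nu)$, the ordinal $\gamma$ has cardinality $\mu$ in $H$, and so $K\in H$. By induction, one of the following holds:
\begin{enumerate}[label=--]
\item $M_{\nu'}\pins M$, and hence $M_{\nu'}\ins K$;
\item $M|\nu'$ is active, so that $\nu'=\gamma$ and $K=M|\gamma$, and $M_{\nu'}\pins\Ult(K,F^K)$;
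\item $\nu'=\mu+1$, $K=M_\mu$, and $F_{\nu'}$ is the composite of $F^K$ with a measure in $\Ult(M|\kappa^{++M},F^K)$.
\end{enumerate}
In each case $F_\gamma\in H$, because $H^\pv\models\ZF^-$.

Finally, if $\nu=\gamma+1$, then $F_\gamma\in H$ gives $\gamma^{+U_\gamma}<\gamma^{+U_\nu}$.
\end{proof}

Let $\eta=\nu$ if $\nu$ is a limit ordinal, and $\eta=\mu$ otherwise.

\begin{clm}
$H$ is a $*$-sound premouse with $\rho_1^H=\eta$.
\end{clm}
\begin{proof}
For premousehood we need only the Jensen ISC. Suppose $F^H$ has a whole (or $\{\nu^-\}$-whole) proper fragment at $\alpha$. The closure of $\alpha$ which expresses this lifts under $\pi_\nu$, so $\pi_\nu(\alpha)$ is a whole length of $F$. It belongs to $X_\nu$, so it is $<\nu$ and equals $\alpha$. Thus $M_\alpha\pins M$ and $\alpha\leq\mu$. By Claim \ref{clm:coarse}, $\OR^{M_\alpha}<\mu^{+H}$, so $M_\alpha\pins H$.

As $H\in M$, we have $\rho_1^H\geq\mu$. If $\nu=\delta$, then $H$ is long and equal to $\Hull_1^H(\delta)$, or $F^H$ is a normal measure, and we are done. If $\nu>\delta$ is a limit, then Claim \ref{clm:coarse} and \ref{lem:frag}(\ref{item:hull}) show that the relevant projectum is $\nu$ and the parameter is empty.

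Suppose $\nu=\gamma+1$. Then $F^H$ is generated by $\mu\cup\{\gamma\}\cup t^H$, so $\rho_1^H=\mu$. If $H$ is short, then $p_\D^H=\{\gamma\}$, with solidity witness $F_\gamma$. Also $\rho_\D^H=\mu$, unless $\mu=\delta$, in which case $\rho_\D^H=0$ and $\gamma$ generates $\kappa$. Either way, $H$ is Dodd-absent-sound.

Let $H$ be long. If $F_J^H$ is generated by $\gamma\cup t^H$, then $\Th_1^H(\gamma)\in H$, so $H$ is $1$-sound with $p_1^H=\{\gamma\}$. If not, then $\lambda(F_J^H)=\mu$ and $\gamma\leq\lh(F_J^H)$. By \ref{lem:frag}(\ref{item:whole}), $\gamma$ is $\lambda(F_J^H)$ or $\lh(F_J^H)$. So $H=\Hull_1^H(\mu)$, and $H$ is $1$-sound with $p_1^H=\emptyset$.
\end{proof}

By Lemmas \ref{lem:cohere} and \ref{lem:frag}(\ref{item:cc}), Theorem \ref{tm:max} applies to $H$ in $M|\lambda$. So $H\pins(M|\lambda)^{(\eta)}$. If $M|\nu$ is passive, then so is $M|\eta$, and $H\pins M$. If $M|\nu$ is active, then $\eta=\nu$. The ultrapowers of $M|\lambda$ and $M|\nu$ by $F^{M|\nu}$ agree through their successor of $\nu$, so $H\pins\Ult(M|\nu,F^{M|\nu})$.
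\end{proof}

\begin{tm}\label{tm:sound}
Every iterable $*$-sound $\lambda$-active premouse $M$ satisfies the MS-ISC.
\end{tm}
\begin{proof}
Let $\nu$ be natural with $X_\nu\neq M$. By Theorem \ref{tm:local}, we need only show that $F_\nu\in M$.

If $M$ is short, then $\rho_\D^M\cup p_\D^M\not\sub\nu$. So $\nu<\rho_\D^M$ or $\nu\leq\max(p_\D^M)$, and in both cases $F_\nu\in M$.

Suppose $M$ is long. If $F_J^M\in X_\nu$, then $\Hull_1^M(\nu)=X_\nu\neq M$. The same reasoning with $\rho_1^M$ and $p_1^M$ gives $\Th_1^M(\nu)\in M$, so $F_\nu\in M$. Assume then that $F_J^M\notin X_\nu$. If $\nu\leq\lambda(F_J^M)$, then $F_\nu$ is a fragment of $F_J^M$, so it is in $M$. By \ref{lem:frag}(\ref{item:whole}), the only case left is $\nu=\lambda(F_J^M)+1$.

Let $S=\cHull_1^M(\emptyset)$, which is iterable and pointwise definable. Let $\mu=\lambda(F_J^S)$ and $K=S_\mu$. The statement that $F_J$ is not generated by $(\lambda(F_J)+1)\cup t$ is $\mathrm{r}\Pi_1$, so it holds in $S$. Let
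\[ P=\Ult_0(S,F^S_\mu),\qquad Q=\Ult_0(S,F^S_{\mu+1}). \]
Then $Q=\Ult_0(P,D)$, where $D$ is the normal measure derived from the factor map. Both models cohere with $S$ at $\mu$. Also $\mu^{+Q}=\OR^K=\mu^{+P}$, for otherwise $K\in Q|\mu^{+Q}$, and $F_J^S$ would be generated after all. By Lemmas \ref{lem:itlong} and \ref{lem:Z}, $D$ is on the sequence of $P$. Since $K\in S$, we get $F^S_{\mu+1}\in S$. The statement that a given set equals this fragment is $\mathrm{r}\Pi_1$, so the uncollapse map sends it to $F_\nu$.
\end{proof}

\begin{rem}\label{rem:example}
For short $M$, Dodd-absent-soundness cannot be replaced by $1$-soundness in the sense of \cite[Definition 2.6]{S}, granted enough large cardinals. Let $N$ be a $1$-sound $(0,\om_1,\om_1+1)^*$-iterable premouse such that $F^N$ is a normal measure on $\kappa$, $\rho_1^N=\kappa^{+N}$, and $\kappa$ is $\kappa^+$-supercompact in $N$. By Theorem \ref{tm:measures} in $N|\lambda(F^N)$, there is a total long $B\in\es^N$ which is generated by the index of its short part $E$. Let $j:N\to M=\Ult_0(N,B)$, formed as in \cite[Definition 2.19]{S}. Then $M$ is iterable.

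By \cite[Lemmas 2.20, 2.23]{S} and their proofs, $F_J^M=E$, $\rho_1^M=\kappa^{+M}$, the measure $F^M\rest\{j(\kappa)\}$ is not in $M$, and $j(\kappa)$ generates exactly $\rg(j)$. So $M=\Hull_1^M(\kappa^{+M})$ is $1$-sound. But $\nu=j(\kappa)+1$ is natural, $F^M_\nu\notin M$, and $\lh(E)\notin X_\nu$. So the MS-ISC fails.

This $M$ is not Dodd-absent-sound. Hence the unnumbered corollary in the introduction of \cite{S} has to be read with $1$-soundness including $M=\core_1(M)$. We have not used that corollary.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ua} G.~Goldberg. \emph{The Ultrapower Axiom}. arXiv:2006.03293.
\bibitem{fsit} W.~Mitchell and J.~Steel. \emph{Fine structure and iteration trees}. Lecture Notes in Logic 3, Springer, 1994.
\bibitem{ns} I.~Neeman and J.~Steel. \emph{Plus-one premice} and \emph{Fine structure for plus-one premice}. Unpublished notes.
\bibitem{ssz} R.~Schindler, J.~Steel and M.~Zeman. Deconstructing inner model theory. \emph{J. Symbolic Logic} 67(2):721--736, 2002.
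\bibitem{mim} F.~Schlutzenberg. \emph{Measures in mice}. PhD thesis, UC Berkeley. arXiv:1301.4702.
\bibitem{extmax} F.~Schlutzenberg. The definability of $\es$ in self-iterable mice. arXiv:1412.0085.
\bibitem{fsfni} F.~Schlutzenberg. Fine structure from normal iterability. arXiv:2011.10037.
\bibitem{S} F.~Schlutzenberg. The initial segment condition for $\kappa^+$-supercompactness. arXiv:2306.13827.
\bibitem{fullnorm} F.~Schlutzenberg. Full normalization for $\kappa^+$-supercompactness. arXiv:2506.08287.
\end{thebibliography}

\end{document}
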